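\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{assume}{Assumption}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\uw}{\underline w}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}

\begin{document}
\title{Monitoring the Monitor at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In many long-run relationships, shirking leaves no trace unless someone interrupts productive work to look for it, and the inspector may shirk too. I determine how fast such repeated games approach efficiency as the discount factor $\delta$ tends to one. If a mediator can withhold feedback, the loss is of exact order $(1-\delta)^{1/2}$, provided each deviation is detectable against some actions of the other players. This rate is attained by pass--fail tests applied to secret audits of random size. With feedback in every period, the exact order is $(1-\delta)^{1/3}$ under a rank condition, and perfect public equilibria lose at least order $(1-\delta)^{1/4}$. Delaying feedback improves the exponent only once the delay exceeds $(1-\delta)^{-2/3}$ periods. Hence the equality of recursive and nonrecursive power rates, proved by Sugaya and Wolitzky under pairwise identification, fails when identification is costly.
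\end{abstract}

\section{Introduction}

\subsection{Motivation and Overview}

Evidence about effort often has to be produced. A partner must put her own work aside to check a colleague's, and a supervisor must be paid to inspect a plant. Inspection is itself a hidden action, so the inspector also needs incentives. It is known that patient players can overcome both problems with the help of a mediator who secretly orders occasional inspections. This paper asks how much surplus they must give up, and how inspections and feedback should be organized to keep the loss small.

Existing convergence rates cover the case in which the efficient actions themselves generate the necessary evidence. Write $T=1/(1-\delta)$ for the effective horizon. In that case, recursive equilibria lose order $T^{-1/2}$ (H\"orner and Takahashi, 2016), and hiding the signals from the players does not improve the exponent (Sugaya and Wolitzky, 2025). These results leave open both the optimal rate and the value of withholding feedback when evidence is costly.

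I answer both questions using an idea of Frick, Iijima, and Ishii (2023). In a static agency problem with many free signals, they show that a pass--fail test converges to the first-best at the optimal rate if it is as lenient as incentives allow. The reason is that failing an obedient agent is costly on the equilibrium path, while passing a deviator matters only through the incentive constraint. I apply this asymmetry to the collection of the data. A player who shirks in a fraction $s$ of the periods gains order $s$, so she need only be caught with probability of order $s$. The large sample required to catch her can therefore be skipped most of the time.

Theorem~\ref{thm:main} shows that a secret lottery over sample sizes built on this principle loses order $T^{-1/2}$, and that no equilibrium does better. The result holds for any number of players, each of whom may be both inspector and inspected. The lottery is essential: inspecting at a constant intensity loses at least order $(T\ln T)^{-1/3}$, whatever test is used (Proposition~\ref{prop:steady}). So is secrecy. Theorem~\ref{thm:feedback} gives the optimal exponent for every frequency of feedback, and Proposition~\ref{prop:ppe} treats perfect public equilibria:
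\begin{center}
\begin{tabular}{ll}
\hline
Regime & Order of the minimal loss\\
\hline
Mediator, no feedback & $T^{-1/2}$\\
Mediator, feedback every $T^{\alpha}$ periods, $2/3\le\alpha\le 1$ & $T^{-\alpha/2+o(1)}$\\
Mediator, feedback every $T^{\alpha}$ periods, $0\le\alpha<2/3$ & $T^{-1/3}$\\
Perfect public equilibrium & at least $T^{-1/4}$, tight in Example~\ref{ex:pd}\\
\hline
\end{tabular}
\end{center}

\subsection{Related Literature}

The closest paper is Sugaya and Wolitzky (2025), whose model of a mediator who privately observes the signals I adopt. They show that such equilibria cannot beat the exponent $1/2$, which recursive equilibria already attain under pairwise identification. I show that the exponent $1/2$ remains attainable when a profitable deviation is invisible at the target, while recursive equilibria no longer attain it. The lower bound in Theorem~\ref{thm:main} is a modest sharpening of theirs for this case, and uses a likelihood-ratio and variance argument in the spirit of Sugaya and Wolitzky (2023). H\"orner and Takahashi (2016) also obtain an exponent $1/4$ for perfect public equilibria. Theirs arises where individual rationality binds, whereas the targets here are strictly individually rational.

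Secret recommendations as a way of monitoring the monitor are due to Rahman and Obara (2010) and Rahman (2012), and my detectability condition is Rahman's. Tomala (2009) characterizes the limit payoffs of recursive mediated equilibria. Rahman (2014) proves folk theorems by combining secret monitoring with infrequent coordination, which builds on the review strategies of Radner (1985) and the information delay of Abreu, Milgrom, and Pearce (1991). Ben-Porath and Kahneman (2003) and Miyagawa, Miyahara, and Sekiguchi (2008) prove folk theorems with costly observation. To my knowledge, none of these papers determines the optimal rate. Dai, Blanchard, and Jaillet (2025) study rates with costly audits in repeated allocation, where the planner conducts the audits and needs no incentives.

Several ingredients have antecedents elsewhere. Economizing on enforcement by making detection rare goes back to Becker (1968). Spreading a sampling budget over dyadic scales resembles Levin's economical work investment strategy in property testing (see Goldreich, 2017). The tradeoff behind the exponent $1/3$ also appears in online learning with costly feedback (Bart\'ok et al., 2014). The recursive upper bounds quantify the self-generation argument of Fudenberg, Levine, and Maskin (1994).

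\section{Model}\label{sec:model}

\noindent{\bf Environment.} There are $n\ge2$ players with finite action sets $A_i$, stage payoffs $u:A\to\mathbb R^n$, and discount factor $\delta$. Repeated-game payoffs are normalized by $1-\delta$, and $T:=1/(1-\delta)$. A profile $a\in A$ generates a signal $y$ in a finite set $Y$ with probability $p(y|a)$. Let $F:=\operatorname{co}u(A)$.

In each period $t$, a mediator privately recommends an action $r_{i,t}$ to each player $i$. The players act, and the mediator alone observes $y_t$. Players observe neither the others' actions nor their own payoffs. The mediator commits to a \emph{\textbf{plan}}, which specifies recommendations and any public announcements as functions of past signals, past recommendations, and her own random draws. A plan is an \emph{\textbf{equilibrium}} if obedience is a Nash equilibrium.

\medskip\noindent{\bf Feedback.} A \emph{\textbf{report}} publishes all recommendations and signals to date. Let $E_N(\delta)$ be the set of payoffs of equilibria that issue a report at the end of at least one of every $N$ consecutive periods. Let $E_\infty(\delta)$ be the set obtained when no reports are required. Let $E_{\rm pub}(\delta)$ be the set of perfect public equilibrium payoffs of the unmediated game with public signals and public randomization. A mediator can replicate such equilibria, so
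\[
E_{\rm pub}(\delta)\subseteq E_1(\delta)\subseteq E_N(\delta)\subseteq E_\infty(\delta).
\]

\noindent{\bf Target.} Fix weights $\lambda\in\mathbb R^n$ such that $\lambda\cdot u$ has a unique maximizer $a^*\in A$, and let $v:=u(a^*)$. Write $w\gg w'$ if $w_i>w_i'$ for all $i$. The following is maintained throughout.

\begin{assume}\label{as:main}\
\begin{enumerate}
\item $F$ has nonempty interior, and $p(y|a)>0$ for all $y$ and $a$.
\item For each $i$ and $b\in A_i$, the array $(p(y|b,a_{-i}))_{y,a_{-i}}$ is not a convex combination of the corresponding arrays for the actions $b'\ne b$.
\item There is a threat $\uw\ll v$ with $\uw\in E_1(\delta)$ for all $\delta$ close to $1$.
\end{enumerate}
\end{assume}

The second condition says that every deviation changes the signal distribution against some actions of the others. It does not require that the deviator can be identified. The third holds if a static Nash or correlated equilibrium is strictly worse than $v$ for everyone. Section~\ref{sec:minmax} gives harsher threats.

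The target is \emph{\textbf{opaque}} if some player $i$ has a mixed action $\sigma$ with
\begin{equation}\label{eq:opaque}
p(\cdot|\sigma,a^*_{-i})=p(\cdot|a^*)\qquad\text{and}\qquad g:=u_i(\sigma,a^*_{-i})-v_i>0.
\end{equation}
Deterring $\sigma$ then requires \emph{inspections}, that is, periods in which the others depart from $a^*_{-i}$ at a cost in welfare.

\medskip\noindent{\bf Convergence rate analysis.} For $N\in\{1,2,\dots,\infty\}$, the minimal loss is
\[
L_N(\delta):=\lambda\cdot v-\sup_{w\in E_N(\delta)}\lambda\cdot w,
\]
and $L_{\rm pub}(\delta)$ is defined likewise. All bounds are asserted for $\delta$ close to $1$. The letters $c$ and $C$ denote positive constants that depend on neither $\delta$ nor $N$, and $f\asymp f'$ means $cf'\le f\le Cf'$.

\section{Analysis}

\subsection{Convergence Rates}

\noindent{\bf Optimal convergence under random audits.} The main result gives the exact order of the loss without feedback.

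\begin{thm}\label{thm:main}
Every $w\in F$ with $w\gg\uw$ lies within distance $O(T^{-1/2})$ of $E_\infty(\delta)$. If the target is opaque, then
\[
L_\infty(\delta)\asymp T^{-1/2}=(1-\delta)^{1/2}.
\]
\end{thm}

Thus the exponent is the same as when evidence is free and identifies the deviator. The equilibria that attain it divide time into blocks. At the start of a block, the mediator secretly draws for each player a set of periods in which that player is audited. At the end, each audit is graded pass or fail. A typical audit covers a vanishing share of the block, but with probability of order $T^{-1/2}$ it covers every period.

\medskip\noindent{\bf Suboptimal convergence under steady inspection.} A more obvious design inspects with a fixed probability in each period. Fix $c_0>0$. Call a plan \emph{\textbf{steady}} if it draws recommendations afresh from a fixed distribution in each period until the mediator publicly ends this phase, and the continuation payoff $w$ then satisfies $\lambda\cdot(v-w)\ge c_0$. The distribution may depend on $\delta$, the stopping rule is arbitrary, and no reports are required.

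\begin{prop}\label{prop:steady}
If the target is opaque, every steady equilibrium loses at least $c\,(T\ln T)^{-1/3}$.
\end{prop}

\noindent{\bf Illustrative example.} The next example adapts the observation of Kandori and Obara (2006) that defection can make signals more informative.

\begin{ex}\label{ex:pd}
Consider a prisoner's dilemma with $\lambda=(1,1)$ and $Y=\{0,1,2\}$. Let $\pi_k$ assign probability $1/2$ to $k$ and $1/4$ to each other signal. Payoffs and signal distributions are
\[
\begin{array}{c|cc}
 &\sC&\sD\\\hline
\sC&2,2&0,3\\
\sD&3,0&1,1
\end{array}
\qquad\qquad
\begin{array}{c|cc}
 &\sC&\sD\\\hline
\sC&\pi_0&\pi_1\\
\sD&\pi_0&\pi_2
\end{array}
\]
The row player's action affects the signal only when the column player defects, so $(\sC,\sC)$ is opaque. Assumption~\ref{as:main} holds with $\uw=(1,1)$, and Assumption~\ref{as:rank} below holds at $(\sD,\sD)$. Theorems~\ref{thm:main} and~\ref{thm:feedback} and Proposition~\ref{prop:ppe} give
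\[
L_{\rm pub}\asymp(1-\delta)^{1/4},\qquad L_1\asymp(1-\delta)^{1/3},\qquad L_\infty\asymp(1-\delta)^{1/2}.
\]
All three regimes are efficient in the limit, but each has a different exponent.
\end{ex}

\subsection{Proof Sketch of Theorem~\ref{thm:main} and Proposition~\ref{prop:steady}}

This section is informal and ignores logarithms. Complete proofs are in the Appendix. Consider a block whose length is of order $T$.

\medskip\noindent{\bf Step 1: The cost of steady inspection.} Inspecting with probability $\varepsilon$ costs order $\varepsilon$ and yields about $\varepsilon T$ observations. These measure a player's shirking rate with error $(\varepsilon T)^{-1/2}$, and incentives based on so noisy a measure cost the same order. The sum $\varepsilon+(\varepsilon T)^{-1/2}$ is at least of order $T^{-1/3}$.

\medskip\noindent{\bf Step 2: Lenient audits.} Detecting a shirking rate $s$ takes about $s^{-2}$ observations. Incentives require this sample only with probability of order $s$, so its expected cost is $s\cdot s^{-2}/T$. Summing over $s=1,\frac12,\frac14,\dots$ down to $T^{-1/2}$ gives a geometric series of order $T^{-1/2}$. Smaller deviations are deterred by an audit of the entire block, ordered with probability of order $T^{-1/2}$. One act of shirking raises the chance of failing that audit by order $T^{-1/2}$. The product matches the gain, which is of order $1/T$.

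\medskip\noindent{\bf Step 3: Incentives for the inspectors.} Two difficulties remain. First, a player who is told to inspect might infer how closely she is being watched. The mediator therefore draws the audits independently across players, and an audit of $i$ changes only the recommendations of players other than $i$. Player $i$ learns nothing about her own audit, which covers her conduct as an inspector along with everything else.

Second, punishing $j$ may hurt the inspector $i$, who would then like to suppress false alarms. I convert the evidence into coin flips that are fair under obedience, and fail $j$ when their sum is far from zero in \emph{either} direction. Biasing the coins cannot help $i$ except by reducing their variance. Lemma~\ref{lem:coins} shows that this benefit is proportional to the probability of failing an obedient player. A lenient test makes it negligible.

\medskip\noindent{\bf Step 4: No plan does better.} Let $d$ be the discounted frequency of departures from $a^*$. Only these periods carry evidence about $\sigma$, so the relevant score has variance $O(Td)$. Only these periods can reward or punish, so the stage payoff has variance $O(d)$. Incentives require the covariance of the two to be bounded away from zero, which gives $d\ge cT^{-1/2}$.

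\subsection{Ranking over Feedback Policies}

With frequent feedback, the standard route to efficiency is to transfer continuation payoffs between players. This requires telling their deviations apart. I impose the rank condition of Fudenberg, Levine, and Maskin (1994) at a single profile, which may be far from the target.

\begin{assume}\label{as:rank}
There is a mixed profile $\bar\alpha$ such that, for all $i\ne j$, the vectors $p(\cdot|b,\bar\alpha_{-i})$, $b\in A_i$, and $p(\cdot|b,\bar\alpha_{-j})$, $b\in A_j$, together span a space of dimension $|A_i|+|A_j|-1$.
\end{assume}

\begin{thm}\label{thm:feedback}
Suppose the target is opaque and Assumption~\ref{as:rank} holds. Uniformly in $N$,
\[
c\min\Big\{\frac1{T^{1/3}},\ \frac1{\sqrt{N\ln T}}+\frac1{\sqrt T}\Big\}\ \le\ L_N(\delta)\ \le\ C\min\Big\{\frac1{T^{1/3}},\ \frac1{\sqrt N}+\frac1{\sqrt T}\Big\}.
\]
In particular, $L_N\asymp T^{-1/3}$ for $N\le T^{2/3}/\ln T$, and $L_N\asymp T^{-1/2}$ for $N\ge T$. If $N=T^{\alpha+o(1)}$, then $L_N=T^{-\rho(\alpha)+o(1)}$, where $\rho(\alpha)$ is the median of $1/3$, $\alpha/2$, and $1/2$.
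\end{thm}

Moderate delays thus reduce the loss by at most a constant factor. The lower bound, which does not use Assumption~\ref{as:rank}, explains why. A player who receives reports can shirk occasionally and stop as soon as the accumulated evidence becomes unusually strong. A large audit is then useful only if it can be completed between two reports.

\section{Discussion}

\subsection{Perfect Public Equilibria}

Without a mediator, a player can still inspect at random. But public strategies cannot condition on whether she did, so informative and uninformative signals are pooled. Inspecting with probability $\varepsilon$ then yields a score with variance $O(\varepsilon^2)$ per period, in place of $O(\varepsilon)$.

\begin{prop}\label{prop:ppe}
If the target is opaque, then $L_{\rm pub}(\delta)\ge cT^{-1/4}$. In Example~\ref{ex:pd}, $L_{\rm pub}(\delta)\asymp T^{-1/4}$.
\end{prop}

\subsection{Minmax Threats}\label{sec:minmax}

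Let $\underline v_i:=\min_{\mu\in\Delta(A_{-i})}\max_{b\in A_i}u_i(b,\mu)$ be the correlated minmax payoff. Under Assumption~\ref{as:rank}, every interior point $\uw$ of $F$ with $\uw\gg\underline v$ belongs to $E_1(\delta)$ for $\delta$ close to $1$ (Appendix~\ref{app:feedback-upper}). Any such point with $\uw\ll v$ can therefore serve as the threat in all the results.

\subsection{Concluding Remarks}

Costly evidence leaves the optimal exponent unchanged if the size of an audit can be kept secret, and lowers it if feedback is frequent. Three limits of the analysis should be noted. First, when $N$ lies between $T^{2/3}/\ln T$ and $T$, Theorem~\ref{thm:feedback} determines the exponent but leaves a gap of up to $\sqrt{\ln T}$. Second, the exponent $1/4$ is a general bound that I have shown to be attained only in Example~\ref{ex:pd}. Third, as in much of the literature on costly observation, players do not learn from their payoffs. If they did, they might discover when they are being audited, and the construction would not apply as it stands.

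\appendix
\section{Appendix}

\subsection{Preliminaries}

Let $G:=\max_{i,a,a'}|u_i(a)-u_i(a')|$. Write $e_i$ for the $i$th unit vector and $B(o,\rho)$ for a closed Euclidean ball.

\subsubsection{Coins and Tests}

By Assumption~\ref{as:main}.2 and strict separation, there are $\gamma\in(0,1]$ and functions $f_i:A\times Y\to[-1,1]$ such that
\begin{align}
\sum_y p(y|r)f_i(r,y)&=0&&\text{for all }r\in A,\label{eq:f0}\\
\frac1{|A_{-i}|}\sum_{r_{-i},y}p(y|b,r_{-i})f_i(r_i,r_{-i},y)&\ge\gamma&&\text{for all }r_i\text{ and }b\ne r_i.\label{eq:f1}
\end{align}
Indeed, for each $r_i$ take a linear functional that is strictly smaller at the array of $r_i$ than at every other array. Subtracting a function of $r$ gives (\ref{eq:f0}) without affecting these comparisons, and rescaling gives $|f_i|\le1$.

A \emph{coin} is a random variable with values in $\{-1,1\}$. It is \emph{fair} if its mean is zero. The first step of the next proof is a lattice version of Anderson's (1955) inequality.

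\begin{lem}\label{lem:coins}
Let $\phi(x)=\min\{1,q\cosh\theta x\}$ with $q,\theta>0$. Let $S$ be a sum of $m$ independent coins, at most $k$ of which are not fair, and let $S^0_l$ be a sum of $l$ independent fair coins. Then
\[
\E\phi(S)\ge(1-k\theta^2/2)\,\E\phi(S^0_m).
\]
\end{lem}

\begin{proof}
We may assume that exactly $k\ge1$ coins are not fair. For integers $x$, put $h_l(x):=\E\phi(x+S^0_l)$. Each $h_l$ is even and satisfies $h_l(x+2)\ge h_l(x)$ for $x\ge0$. This follows by induction from
\[
h_{l+1}(x+2)-h_{l+1}(x)=\tfrac12[h_l(x+3)-h_l(x-1)],
\]
using $h_l(-1)=h_l(1)$ when $x=0$. Conditioning on the coins that are not fair gives
\[
\E\phi(S)\ge\min\{h_{m-k}(0),h_{m-k}(1)\}=\min\{h_{m-k}(0),h_{m-k+1}(0)\}.
\]
Next, $\frac12[\phi(x+1)+\phi(x-1)]\le\phi(x)\cosh\theta$. This is clear if $\phi(x)=1$, and otherwise follows from the addition formula for $\cosh$. Hence $h_{l+1}(0)\le h_l(0)\cosh\theta$, and so $\E\phi(S)\ge(\cosh\theta)^{-k}h_m(0)$. Finally, $(\cosh\theta)^{-k}\ge\exp(-k\theta^2/2)\ge1-k\theta^2/2$.
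\end{proof}

\begin{lem}\label{lem:linear}
Let $\psi(x)$ be $x/(4\sqrt N)$ truncated to $[-1,1]$. Let $S$ be a sum of $N$ independent coins, of which $k$ have mean at least $\gamma$ and the rest are fair. Then
\[
\E\psi(S)\ge\frac{3\gamma}{16\sqrt N}\min\{k,\lfloor\sqrt N\rfloor\}.
\]
\end{lem}

\begin{proof}
Start with fair coins, for which the expectation is zero, and introduce the biases one at a time. Each step raises the expectation by at least $\frac\gamma2\E[\psi(S'+1)-\psi(S'-1)]\ge0$, where $S'$ is the sum of the other coins. In the first $\lfloor\sqrt N\rfloor$ steps, $|\E S'|\le\sqrt N$ and $\operatorname{Var}S'\le N$. By Chebyshev's inequality, $|S'|\le3\sqrt N$ with probability at least $3/4$. On that event the difference equals $1/(2\sqrt N)$.
\end{proof}

\subsubsection{A Necessary Condition for Equilibrium}\label{app:necessary}

Let $i$, $\sigma$, and $g$ be as in (\ref{eq:opaque}), and fix an equilibrium. Probabilities refer to obedient play. Let $\tau$ be an independent random date with $\Pb[\tau=t]=(1-\delta)\delta^{t-1}$, and put
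\[
d:=\Pb[r_\tau\ne a^*].
\]
The equilibrium payoff is $\E u(r_\tau)$, so the loss is at least $cd$. For $\delta$ close to $1$, we have $\Pb[\tau\le T]\ge1/2$, and $\Pb[\tau=t]\ge1/(4T)$ for all $t\le T$.

Let $J_t\in\{0,1\}$ be determined by the public announcements made before period $t$, with $J_t=0$ for $t>T$. Define
\[
\zeta_t:=\1\{r_{i,t}=a_i^*\}\left(\frac{p(y_t|\sigma,r_{-i,t})}{p(y_t|r_t)}-1\right),\qquad M_t:=\sum_{s\le t}J_s\zeta_s,\qquad M^*:=\max_t|M_t|.
\]
Then $M$ is a martingale with respect to the mediator's history. By full support and (\ref{eq:opaque}), $|\zeta_t|\le C\,\1\{r_t\ne a^*\}$. Hence $M^*\le CT$, and Doob's inequality gives
\begin{equation}\label{eq:doob}
\E(M^*)^2\le C\sum_{t\le T}\Pb[r_t\ne a^*]\le CTd.
\end{equation}

\begin{lem}\label{lem:ic}
We have $g\,\Pb[J_\tau=1]\le G\,\E\big[(2+|M_{\tau-1}|)\1\{r_\tau\ne a^*\}\big]$. Consequently, if $\Pb[J_\tau=1]\ge1/4$ and $\Pb[M^*>H]\le2T^{-2}$ for some number $H$, then $d(2+H)\ge c$.
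\end{lem}

\begin{proof}
Let player $i$ play $\sigma$ with probability $\eta$ whenever $J_t=1$ and $r_{i,t}=a_i^*$, and obey otherwise. The mediator's history through period $t$ then has density $\Lambda_t=\prod_{s\le t}(1+\eta J_s\zeta_s)$ relative to obedient play. The player's payoff is
\[
\E\big[\Lambda_{\tau-1}\big(u_i(r_\tau)+\eta J_\tau\Gamma(r_\tau)\big)\big],\qquad\Gamma(r):=\1\{r_i=a_i^*\}\big(u_i(\sigma,r_{-i})-u_i(r)\big).
\]
This polynomial in $\eta$ is maximized on $[0,1]$ at $0$, so its derivative there is nonpositive. Since $\E M_{\tau-1}=0$, this says that
\[
\E[J_\tau\Gamma(r_\tau)]\le\E\big[M_{\tau-1}(v_i-u_i(r_\tau))\big].
\]
The first claim follows from $\Gamma(r)\ge g-2G\,\1\{r\ne a^*\}$ and $|v_i-u_i(r)|\le G\,\1\{r\ne a^*\}$. Under the additional hypotheses it yields $g/4\le Gd(2+H)+C/T$, which proves the second.
\end{proof}

I also use Freedman's (1975) inequality. Suppose a martingale starts at zero, has increments bounded in absolute value by $b$, and has conditional variances summing to at most $V$. Then its absolute value ever reaches $x>0$ with probability at most $2\exp[-x^2/(2V+2bx)]$.

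\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Upper Bound on the Loss under Random Audits}

The first assertion of the theorem, and hence $L_\infty\le CT^{-1/2}$, follows by taking $N=\lfloor s_0T\rfloor$ in the next lemma.

\begin{lem}\label{lem:audit}
Let $w\in F$ with $w\gg\uw$. There are $s_0,N_0,C>0$ such that $E_N(\delta)$ contains a point within distance $C/\sqrt N$ of $w$ whenever $N_0\le N\le s_0T$.
\end{lem}

\begin{proof}
\noindent{\bf Constants.} Put $w^0:=w$. Choose $w^1,\dots,w^{n+1}\in F$, all $\gg\uw$, whose convex hull contains a ball $B(o,\rho)$ in its interior. Choose $\Delta>0$ with $w^l_i-\uw_i\ge2\Delta$ for all $l$ and $i$. Next choose $s_0\in(0,1/2]$ and $R_0\ge4$ such that
\begin{equation}\label{eq:constants}
G\Big(s_0+\frac1{R_0}\Big)\le\frac\Delta{32n}\qquad\text{and}\qquad28\ln R\le\gamma^2R^2\ \text{ for all }R\ge R_0.
\end{equation}
Let $K:=2\Delta R_0/(\rho\gamma)$. The threshold $N_0\ge\max\{R_0^2,4K^2\}$ is chosen last.

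Blocks have length $N$. Put $\beta:=\delta^N$ and $\kappa:=N/(s_0T)\le1$. Then $\beta\ge1-s_0\ge1/2$ and $1-\beta\ge\beta N/T=\beta\kappa s_0$.

\medskip\noindent{\bf Tests.} A \emph{scale} is a number $s\in\{1,\frac12,\frac14,\dots\}$ with $R_s:=s\sqrt N\ge R_0$. For each scale define
\[
\theta_s:=\frac{\gamma s}2,\qquad m_s:=\Big\lceil\frac{6\ln R_s}{\theta_s^2}\Big\rceil,\qquad\phi_s(x):=\min\{1,\,2\exp(-\theta_s^2m_s)\cosh\theta_sx\}.
\]
Then $\phi_s(x)=1$ for $x\ge\theta_sm_s$. Moreover,
\begin{equation}\label{eq:test}
\frac{m_s}N\le\frac{28\ln R_s}{\gamma^2R_s^2}\le1,\qquad\E\phi_s(S^0_{m_s})\le2\exp(-\theta_s^2m_s/2)\le2R_s^{-3}.
\end{equation}

\medskip\noindent{\bf Recommendations.} There is one regime for each $l=0,\dots,n+1$. Fix $l$ and $\mu\in\Delta(A)$ with $u(\mu)=w^l$. At the start of a block in regime $l$, the mediator draws for each player $j$, independently, an audit type and a set of periods $Q_j$:
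\begin{itemize}
\item With probability $K/\sqrt N$, the audit is \emph{complete} and $Q_j$ is the whole block.
\item For each scale $s$, with probability $s/4$, the audit has \emph{scale $s$} and $Q_j$ is a uniformly random set of $m_s$ periods.
\item With the remaining probability there is no audit, and $Q_j=\emptyset$.
\end{itemize}
For each period $t$ she independently draws a profile $\hat a_t\sim\mu$ and a uniform profile $U_t\in A$. She recommends
\[
r_{i,t}=\begin{cases}U_{i,t}&\text{if }t\in\bigcup_{j\ne i}Q_j,\\ \hat a_{i,t}&\text{otherwise.}\end{cases}
\]
For each $t\in Q_j$ she flips a coin with mean $f_j(r_t,y_t)$. Let $S_j$ be the sum of these coins. Nothing is announced until the block ends.

\medskip\noindent{\bf Continuation payoffs.} Let $\hat w^l$ be the value of regime $l$, to be determined. The continuation payoff after the block is
\[
W:=(1-\kappa)\hat w^l+\frac\kappa n\sum_jW^j,\qquad
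W^j:=\begin{cases}
\hat w^l&\text{if $j$ has no audit,}\\
\hat w^l-\phi_s(S_j)(\hat w^l-\uw)&\text{if her audit has scale $s$,}\\
o-\rho\,\psi(S_j)e_j&\text{if her audit is complete.}
\end{cases}
\]
Thus an audit of scale $s$ is failed with probability $\phi_s(S_j)$, and a complete audit with probability $(1+\psi(S_j))/2$.

Let $\bar u:=\E u(r_t)$, which does not depend on $t$. Define $\hat w^l$ by $\hat w^l=(1-\beta)\bar u+\beta\E W$ under obedience. This equation has the form
\[
(1-\beta)(\hat w^l-\bar u)=\beta\kappa\pi(z-\hat w^l),\qquad\pi:=\frac K{\sqrt N}+\sum_s\frac s4\E\phi_s(S^0_{m_s}),
\]
where $z\in\operatorname{co}(B(o,\rho)\cup\{\uw\})$ does not depend on $\hat w^l$. Hence $\hat w^l\in F$ is a convex combination of $\bar u$ and $z$, with weight at most $\pi/s_0$ on $z$. By (\ref{eq:test}),
\[
\pi\le\frac1{\sqrt N}\Big(K+\sum_s\frac1{2R_s^2}\Big),\qquad
\Pb[t\in Q_j]\le\frac1{\sqrt N}\Big(K+\sum_s\frac{7\ln R_s}{\gamma^2R_s}\Big).
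\]
The numbers $R_s\ge4$ form a geometric progression with ratio $2$, so both sums are bounded independently of $N$. Therefore $\|\hat w^l-w^l\|\le C/\sqrt N$.

Take $N_0$ so large that $\hat w^l_i-\uw_i\ge\Delta$ for all $l,i$ and $B(o,\rho)\subseteq\operatorname{co}\{\hat w^1,\dots,\hat w^{n+1}\}$. Then $W$ always lies in the convex hull of $\uw$ and the $\hat w^l$. At the end of the block, the mediator issues a report and publicly draws either a regime or the threat equilibrium, with expected value $W$. This defines a plan whose obedient payoff from regime $l$ is $\hat w^l$.

\medskip\noindent{\bf Incentives.} Each block uses fresh draws and payoffs are discounted. It thus suffices to rule out pure deviations within one block, given the continuation payoff $W$. Fix a player $i$ and condition on her whole sequence of recommendations $\mathbf r_i$ in the block. This fixes her actions. Suppose she disobeys in $k\ge1$ periods.

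\emph{Gains.} Recommendations within a block do not depend on signals, so her stage payoffs rise by at most $Gk/T=\kappa Gs_0k/N$. Complete audits of other players do not affect $W_i$.

Consider an audit of scale $s$ of any player $j$, possibly $i$ herself. Condition further on all audit types, audit sets, and recommendations. The coins of $j$ are then independent, and by (\ref{eq:f0}) they are fair in the periods in which $i$ obeys. By Lemma~\ref{lem:coins} and (\ref{eq:test}), the deviation lowers $\E\phi_s(S_j)$ by at most $k\theta_s^2R_s^{-3}\le k/(R_0N)$. As $0<\hat w^l_i-\uw_i\le G$, all gains together are at most
\begin{equation}\label{eq:gain}
\kappa G\Big(s_0+\frac1{R_0}\Big)\frac kN\le\frac{\kappa\Delta k}{32nN}.
\end{equation}

\emph{Her own audit.} The sequence $\mathbf r_i$ is a function of $(\hat a_{i,t},U_{i,t})_t$ and $(Q_j)_{j\ne i}$. It is therefore independent of her own audit type, of $Q_i$, and of $(U_{-i,t})_t$, taken jointly. For $t\in Q_i$ we have $r_{-i,t}=U_{-i,t}$. So, given $\mathbf r_i$, her audit type, and $Q_i$, her coins are independent. By (\ref{eq:f0})--(\ref{eq:f1}), they are fair when she obeys and have mean at least $\gamma$ when she does not.

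\emph{Case 1: $k\ge2R_0\sqrt N$.} There is a scale $s$ with $sN\le k<2sN$. Given an audit of this scale, $\E S_i\ge\gamma sm_s=2\theta_sm_s$. Also $\operatorname{Var}S_i\le2m_s$. Indeed, the variance given $Q_i$ is at most $m_s$, and the mean given $Q_i$ is a sum of $m_s$ numbers in $[-1,1]$ sampled without replacement. Chebyshev's inequality gives
\[
\Pb[S_i<\theta_sm_s]\le\frac2{\theta_s^2m_s}\le\frac1{3\ln R_s}\le\frac14.
\]
Thus $\E\phi_s(S_i)$ rises from at most $1/4$ to at least $3/4$. This costs her at least
\[
\beta\cdot\frac\kappa n\cdot\frac s4\cdot\frac\Delta2\ge\frac{\kappa\Delta k}{32nN}.
\]

\emph{Case 2: $k<2R_0\sqrt N$.} Now $\min\{k,\lfloor\sqrt N\rfloor\}\ge k/(4R_0)$. By Lemma~\ref{lem:linear} and the choice of $K$, her complete audit costs her at least
\[
\beta\cdot\frac\kappa n\cdot\frac K{\sqrt N}\cdot\rho\cdot\frac{3\gamma k}{64R_0\sqrt N}\ge\frac{3\kappa\Delta k}{64nN}.
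\]
In both cases the cost is at least (\ref{eq:gain}). Hence the plan is an equilibrium, and $\hat w^0\in E_N(\delta)$.
\end{proof}

\subsubsection{Lower Bound on the Loss under General Plans}

Take $J_t=\1\{t\le T\}$. Lemma~\ref{lem:ic}, the Cauchy--Schwarz inequality, and (\ref{eq:doob}) give
\[
g/2\le G\big(2d+\sqrt{CTd}\,\sqrt d\big).
\]
Thus $d\ge cT^{-1/2}$ in every equilibrium. \qed

\subsection{Proof of Proposition~\ref{prop:steady}}

Let $t_0$ be the last period of the initial phase, possibly infinite. Let $\varepsilon$ be the probability that $r_t\ne a^*$ in each period of that phase. The loss is at least $c_0\E\delta^{t_0}=c_0\Pb[\tau>t_0]$, so we may assume $\Pb[\tau>t_0]\le1/4$. Then $d\ge3\varepsilon/4$.

Take $J_t=\1\{t\le\min(T,t_0)\}$, so that $\Pb[J_\tau=1]\ge1/4$. The conditional variances of $M$ sum to at most $CT\varepsilon$, which is $O(Td)$. By Freedman's inequality, $\Pb[M^*>H]\le2T^{-2}$ for $H=C(\sqrt{Td\ln T}+\ln T)$ with $C$ large. Lemma~\ref{lem:ic} gives $d(\sqrt{Td\ln T}+\ln T)\ge c$, and hence $d\ge c(T\ln T)^{-1/3}$. \qed

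\subsection{Proof of Theorem~\ref{thm:feedback}}

\subsubsection{Upper Bound on the Loss under Feedback}\label{app:feedback-upper}

For $N\ge N_0$, Lemma~\ref{lem:audit} with block length $\min\{N,\lfloor s_0T\rfloor\}$ gives $L_N\le C(N^{-1/2}+T^{-1/2})$. For $N<N_0$, the minimum in the upper bound equals $T^{-1/3}$. It therefore remains to prove $L_1\le CT^{-1/3}$.

A \emph{scheme} consists of a random recommendation $r$ and a transfer $x\in\mathbb R^n$, depending on the mediator's draws and on $y$, such that obedience is optimal in the one-period game with payoffs $u+x$.

\begin{lem}\label{lem:ball}
Fix $w\in F$ and $k\in\{3,4\}$. Suppose there are $c,C>0$ such that, for all small $\varepsilon>0$ and all unit vectors $\nu$, some scheme satisfies
\begin{enumerate}
\item[(a)] $\nu\cdot\E u(r)\ge\min\{\max_a\nu\cdot u(a),\ \nu\cdot w+c\}-C\varepsilon$;
\item[(b)] $\nu\cdot x\le0$ always, and $\nu\cdot\E x\ge-C\varepsilon$;
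\item[(c)] $\varepsilon^k\|x\|^2\le C\varepsilon(\varepsilon-\nu\cdot x)$ always.
\end{enumerate}
Then $w$ is within $O(T^{-1/k})$ of $E_1(\delta)$, and belongs to it if $w$ is interior to $F$. If recommendations are independent across players and $x$ depends only on $y$, the same holds for $E_{\rm pub}(\delta)$.
\end{lem}

\begin{proof}
Define $\varepsilon$ by $\varepsilon^k=(1-\delta)/\delta$, and let $\rho=K\varepsilon$ for a large constant $K$. Since $F$ is convex with nonempty interior, there is a point $o$ with $B(o,2\rho)\subseteq F$ and $\|o-w\|=O(\rho)$. If $w$ is interior, take $o=w$. For small $\varepsilon$, the minimum in (a) is at least $\nu\cdot o+2\rho$.

To generate the boundary point $z=o+\rho\nu$ of $B(o,\rho)$, use the scheme for $\nu$ and the continuation payoff
\[
W:=z+\varepsilon^kq,\qquad q:=z-\E u(r)-\E x+x.
\]
Obedience is optimal, and $(1-\delta)\E u(r)+\delta\E W=z$. Moreover, $W\in B(o,\rho)$ if and only if $2\rho\,\nu\cdot q+\varepsilon^k\|q\|^2\le0$. By (a) and (b), $\nu\cdot q\le-\rho+2C\varepsilon+\nu\cdot x$. By (b) and (c),
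\[
\varepsilon^k\|q\|^2\le3\varepsilon^k\big(\|z-\E u(r)\|^2+\E\|x\|^2+\|x\|^2\big)\le C_1\varepsilon^2-3C\varepsilon\,\nu\cdot x,
\]
where $C_1$ does not depend on $K$ because $z\in F$. Hence
\[
2\rho\,\nu\cdot q+\varepsilon^k\|q\|^2\le(C_1+4CK-2K^2)\varepsilon^2+(2K-3C)\varepsilon\,\nu\cdot x\le0
\]
for large $K$. Interior points of the ball are public lotteries over boundary points. Iterating, with a report after every period, gives an equilibrium for each point of the ball by the one-shot deviation principle. Under the final hypothesis, these are perfect public equilibria.
\end{proof}

I now verify the hypotheses with $k=3$ for every $w\in F$ with $w\gg\underline v$. This proves the claim in Section~\ref{sec:minmax}. It also covers $w=v$: a player secures $\underline v_i$ by best responding to her belief in each period, so $v\gg\uw\ge\underline v$.

\medskip\noindent{\bf Scores.} The rank in Assumption~\ref{as:rank} is the largest possible, since the two families of vectors have the same $\bar\alpha$-average. The condition is therefore open, and we may take $\bar\alpha$ to have full support. It implies that any two functions on $A_i$ and $A_j$ with equal $\bar\alpha$-averages can be written as $\E[h(y)|\,\cdot\,,\bar\alpha_{-i}]$ and $\E[h(y)|\,\cdot\,,\bar\alpha_{-j}]$ for a single $h$.

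Fix $i\ne j$. For $b\in A_i$, choose $h_b$ with $\E[h_b|b',\bar\alpha_{-i}]=\1\{b'\ne b\}$. The function
\[
\chi(a_j):=\sum_b\bar\alpha_i(b)\E[h_b|b,a_j,\bar\alpha_{-ij}]
\]
has $\bar\alpha_j$-average zero. So there is $h$ with $\E[h|\,\cdot\,,\bar\alpha_{-i}]=0$ and $\E[h|\,\cdot\,,\bar\alpha_{-j}]=-\chi$. Put $f_{ij}(r,y):=h_{r_i}(y)+h(y)$. Let $r\sim\bar\alpha$ and condition on the deviator's recommendation. Then any disobedience by $i$ raises the mean of $f_{ij}$ by one, and any disobedience by $j$ leaves it unchanged.

\medskip\noindent{\bf Base recommendations.} Given $\nu$, let $i$ and $j$ index its largest and second largest coordinates in absolute value. Fix a small $\eta>0$.

If $\nu_i<0$ and $|\nu_j|\le\eta$, let $\mu$ be a correlated minmax profile against $i$ in which $i$ plays a pure best response. For $\eta$ small, $\nu\cdot u(\mu)\ge\nu\cdot w+c$. Otherwise let $\mu$ be a pure profile that maximizes $\nu\cdot u$.

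In all cases, player $i$ gains at most $C|\nu_j|$ by deviating from $\mu$. In the minmax case she gains nothing. If $\nu_i>0$, the bound follows from the maximality of $\nu\cdot u(\mu)$ and $\nu_i\ge n^{-1/2}$. In the remaining case it follows from $|\nu_j|>\eta$.

\medskip\noindent{\bf The scheme.} With probability $1-\varepsilon$, draw $r\sim\mu$ and set $x=0$. With probability $\varepsilon$, draw $r\sim\bar\alpha$ and set
\[
x=-\frac{K_1}\varepsilon\sum_{l\ne i}f_{li}\Big(e_l-\frac{\nu_l}{\nu_i}e_i\Big)-\frac{K_1}\varepsilon f_{ij}\big(|\nu_j|e_i-\operatorname{sgn}(\nu_j)\nu_ie_j\big)-K_1f_{ij}e_i-K_2\nu .
\]
Suppose a player $l\ne i$ replaces recommendation $b$ by another action. Ex ante she gains at most $G$ and loses $K_1\bar\alpha_l(b)$. If player $i$ does so, she gains at most $C|\nu_j|+G\varepsilon$ and loses $K_1\bar\alpha_i(b)(|\nu_j|+\varepsilon)$. Obedience is therefore optimal for a large constant $K_1$.

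Condition (a) holds by the choice of $\mu$. The first two terms of $x$ are orthogonal to $\nu$. With $K_2:=1+K_1\max_{l\ne l'}\|f_{ll'}\|_\infty$, the second branch thus has $-2K_2\le\nu\cdot x\le-1$ and $\|x\|\le C/\varepsilon$. This gives (b) and (c) with $k=3$.

\subsubsection{Lower Bound on the Loss under Feedback}

Take an equilibrium with reports at least every $N$ periods. By the proof of Theorem~\ref{thm:main}, $d\ge cT^{-1/2}$. Let $H_0:=K\sqrt{Td}$. Set $J_t=1$ if $t\le T$ and $|M_s|\le H_0$ at every report date $s<t$, and $J_t=0$ otherwise. This is admissible because a report at date $s$ reveals $M_s$. By (\ref{eq:doob}), $\Pb[M^*>H_0]\le1/4$ for a large constant $K$, so $\Pb[J_\tau=1]\ge1/4$.

The martingale stops at the first report at which its absolute value exceeds $H_0$. Hence $M^*\le H_0+V$, where
\[
V:=\max\{|M_t-M_s|:0\le s<t\le T,\ t-s\le N\}.
\]
Apply Freedman's inequality to each of the at most $T^2$ pairs $(s,t)$. For large $C$, we get $V\le C(\sqrt{N\ln T}+\ln T)$ except with probability $2T^{-2}$. Lemma~\ref{lem:ic} yields
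\[
d\big(\sqrt{Td}+\sqrt{N\ln T}+\ln T\big)\ge c.
\]
Thus $d\ge c\min\{T^{-1/3},(N\ln T)^{-1/2}\}$. Together with $d\ge cT^{-1/2}$, this is the stated bound. \qed

\subsection{Proof of Proposition~\ref{prop:ppe}}

\subsubsection{Lower Bound}

Let $\alpha_t$ be the mixed profile prescribed in period $t$ of a perfect public equilibrium. Put $d_t:=1-\alpha_t(a^*)$ and $d:=\E d_\tau$, which is positive by Theorem~\ref{thm:main}. Define $M$ as in Appendix~\ref{app:necessary}, but with
\[
\zeta_t:=\alpha_{i,t}(a_i^*)\,\frac{p(y_t|\sigma,\alpha_{-i,t})-p(y_t|a_i^*,\alpha_{-i,t})}{p(y_t|\alpha_t)}.
\]
By (\ref{eq:opaque}) and full support, $|\zeta_t|\le Cd_t$. Suppose player $i$ replaces $a_i^*$ by $\sigma$ with probability $\eta$ whenever $J_t=1$. The public history then has density $\prod_{s\le t}(1+\eta J_s\zeta_s)$. The other players use public strategies, so differentiating as in Lemma~\ref{lem:ic} gives
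\[
g\,\Pb[J_\tau=1]\le G\,\E[(2+|M_{\tau-1}|)d_\tau].
\]
Set $J_t=1$ exactly when $t\le T$, $d_t\le8d$, and $|M_s|\le Kd\sqrt T$ for all $s<t$. The increments of $M$ are then bounded by $Cd$. For a large constant $K$, Doob's inequality gives $\Pb[M^*>Kd\sqrt T]\le1/8$. Markov's inequality gives $\Pb[d_\tau>8d]\le1/8$. Hence $\Pb[J_\tau=1]\ge1/4$. Since $M^*\le Kd\sqrt T+Cd$, we obtain $d(1+d\sqrt T)\ge c$, and so $d\ge cT^{-1/4}$.

\subsubsection{Upper Bound in Example~\ref{ex:pd}}

Apply Lemma~\ref{lem:ball} with $w=(2,2)$ and $k=4$. Since $\pi_0,\pi_1,\pi_2$ are linearly independent, a function $f(y)$ can be given any triple of means under these distributions, with $\|f\|_\infty$ at most a constant times the norm of the triple. Note that defection always raises the defector's stage payoff by $1$.

If $\nu_1+\nu_2\le-1/2$, play $(\sD,\sD)$ with $x=0$. Otherwise take a maximizer of $\nu\cdot u$. It cannot be $(\sD,\sD)$, which would require $\nu_1,\nu_2\le0$. Also, $\max\{\nu_1,\nu_2\}\ge1/4$ because $\nu$ is a unit vector.
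\begin{itemize}
\item If the maximizer is $(\sD,\sC)$, then $\nu_1\ge\nu_2$. Play it with $x=f(y)(-\nu_2/\nu_1,1)$, where $f$ has means $(0,0,-1)$.
\item If it is $(\sC,\sD)$, then $\nu_2\ge\nu_1$. Play it with $x=f(y)(1,-\nu_1/\nu_2)$ for the same $f$.
\item If it is $(\sC,\sC)$, then $\nu_1/\nu_2\in[1/2,2]$. Let player 1 play $\sC$ and player 2 play $\sD$ with probability $\varepsilon$. Set $x=f(y)(1,-\nu_1/\nu_2)$, where $f$ has means $(0,\ \nu_2/\nu_1,\ \nu_2/\nu_1-1/\varepsilon)$.
\end{itemize}
In the first two cases, the cooperator is indifferent and the defector cannot change her expected transfer. In the third, both players are indifferent. In every case (a) holds, $\nu\cdot x=0$, and $\|x\|\le C/\varepsilon$. So (b) and (c) hold with $k=4$, and $L_{\rm pub}\le CT^{-1/4}$. \qed

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Abreu, D., P. Milgrom, and D. Pearce (1991): ``Information and Timing in Repeated Partnerships,'' \emph{Econometrica}, 59, 1713--1733.
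\item Anderson, T. W. (1955): ``The Integral of a Symmetric Unimodal Function over a Symmetric Convex Set and Some Probability Inequalities,'' \emph{Proceedings of the American Mathematical Society}, 6, 170--176.
\item Bart\'ok, G., D. Foster, D. P\'al, A. Rakhlin, and C. Szepesv\'ari (2014): ``Partial Monitoring: Classification, Regret Bounds, and Algorithms,'' \emph{Mathematics of Operations Research}, 39, 967--997.
\item Becker, G. (1968): ``Crime and Punishment: An Economic Approach,'' \emph{Journal of Political Economy}, 76, 169--217.
\item Ben-Porath, E., and M. Kahneman (2003): ``Communication in Repeated Games with Costly Monitoring,'' \emph{Games and Economic Behavior}, 44, 227--250.
\item Dai, Y., M. Blanchard, and P. Jaillet (2025): ``Non-Monetary Mechanism Design without Priors: Achieving Efficiency via Adaptive Costly Audits,'' arXiv:2502.08412.
\item Freedman, D. (1975): ``On Tail Probabilities for Martingales,'' \emph{Annals of Probability}, 3, 100--118.
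\item Frick, M., R. Iijima, and Y. Ishii (2023): ``Monitoring with Rich Data,'' arXiv:2312.16789.
\item Fudenberg, D., D. Levine, and E. Maskin (1994): ``The Folk Theorem with Imperfect Public Information,'' \emph{Econometrica}, 62, 997--1039.
\item Goldreich, O. (2017): \emph{Introduction to Property Testing}, Cambridge University Press.
\item H\"orner, J., and S. Takahashi (2016): ``How Fast Do Equilibrium Payoff Sets Converge in Repeated Games?'' \emph{Journal of Economic Theory}, 165, 332--359.
\item Kandori, M., and I. Obara (2006): ``Efficiency in Repeated Games Revisited: The Role of Private Strategies,'' \emph{Econometrica}, 74, 499--519.
\item Miyagawa, E., Y. Miyahara, and T. Sekiguchi (2008): ``The Folk Theorem for Repeated Games with Observation Costs,'' \emph{Journal of Economic Theory}, 139, 192--221.
\item Radner, R. (1985): ``Repeated Principal-Agent Games with Discounting,'' \emph{Econometrica}, 53, 1173--1198.
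\item Rahman, D. (2012): ``But Who Will Monitor the Monitor?'' \emph{American Economic Review}, 102, 2767--2797.
\item Rahman, D. (2014): ``The Dilemma of the Cypress and the Oak Tree,'' working paper, University of Minnesota.
\item Rahman, D., and I. Obara (2010): ``Mediated Partnerships,'' \emph{Econometrica}, 78, 285--308.
\item Sugaya, T., and A. Wolitzky (2023): ``Monitoring versus Discounting in Repeated Games,'' \emph{Econometrica}, 91, 1727--1761.
\item Sugaya, T., and A. Wolitzky (2025): ``Nonrecursive Dynamic Incentives: A Rate of Convergence Approach,'' \emph{Theoretical Economics}, 20, 1461--1520.
\item Tomala, T. (2009): ``Perfect Communication Equilibria in Repeated Games with Imperfect Monitoring,'' \emph{Games and Economic Behavior}, 67, 682--694.
\end{list}}

\end{document}
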